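\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{claim}{Claim}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}

\title[Exponentially many periodic solutions]
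{Exponentially many periodic solutions from higher order averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of isolated $2\pi$-periodic solutions that a small polynomial system $x'=F(t,x)$ in $\R^d$ can have in the unit ball is bounded in terms of $d$ and of its degree $n$. The averaging method of any fixed order finds at most polynomially many of them in $n$. We prove that the true number is not polynomially bounded: for $d=12$ and $n\ge64$ there can be $2^{n^{3/2}/7}$ such solutions, all asymptotically stable. We also prove that quadratic perturbations of the linear zero-Hopf system in $\R^d$ can have $2^{2^{(d-d_0)/2}}$ stable limit cycles of period $2\pi$, where $d_0$ is a constant. Finally, we give explicit systems whose Lyapunov--Schmidt bifurcation functions vanish identically up to an exponentially high order, but not at all orders. The proofs use theta functions and Pell's equation.
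\end{abstract}

\maketitle

\section{Introduction}

We prove three results on how many periodic solutions the averaging method can produce, and on how far it must be carried. The first (Theorem \ref{tA}) concerns $2\pi$-periodic systems in the standard form
\begin{equation}\label{std}
x'=\sum_{i\ge1}\e^iF_i(t,x),\qquad x\in\R^d,
\end{equation}
where the $F_i$ are polynomial in $x$ and trigonometric in $t$, of degree at most $n$. It shows that for $d=12$ the number of bifurcating $2\pi$-periodic solutions can grow faster than any exponential $C^n$. The second (Theorem \ref{tB}) concerns polynomial perturbations of the linear zero-Hopf system
\begin{equation}\label{zh}
x'=L(x)=(-x_2,x_1,0,\dots,0),\qquad x\in\R^d.
\end{equation}
It shows that, even for quadratic perturbations, the number of limit cycles of period $2\pi$ can be doubly exponential in $d$. The third (Theorem \ref{tC}) shows that the first nonzero bifurcation function can have exponentially large order.

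\smallskip

The persistence of solutions from a manifold of periodic solutions has been studied since the work of Malkin \cite{Ma}. The averaged functions of every order were given by Llibre, Novaes and Teixeira \cite{LNT}. C\^andido, Llibre and Novaes \cite{CLN} combined them with the Lyapunov--Schmidt reduction and obtained bifurcation functions of every order, also when an averaged function has a continuum of zeros. A main use of these tools is to count limit cycles, and so one would like to know how many can be reached when the order is not restricted. This is a local version of Hilbert's 16th problem. Unlike the global version, it has a finite answer in every dimension (see Appendix B).

\smallskip

For planar vector fields of degree $n$, Smale \cite{Sm} asked whether the number of limit cycles is bounded by a power of $n$. A bound depending only on $n$ is the subject of the preprint \cite{OA}, and Lundberg \cite{Lu} has obtained a lower bound of order $n^4$. Theorems \ref{tA} and \ref{tB} answer negatively the analogue of Smale's question for the local problem, in dimensions $12$ and $14$ respectively. They say nothing about the plane.

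\smallskip

For perturbations of \eqref{zh}, Llibre and Zhang \cite{LZ} found $2^{d-3}$ limit cycles in the quadratic case. Pi and Zhang \cite{PZ} found at least $n^{d-2}/2$ in degree $n$, see also \cite{BLV}. Llibre, Teixeira and Zeli \cite{LTZ} proved that first order averaging gives at most $n^{d-2}(n-1)/2$, and that this number is attained. For the zero-Hopf bifurcations that they consider, Huang and Wang \cite{HW} proved that averaging of order $k$ detects at most $(kn)^{d-1}$ limit cycles. All the earlier lower bounds known to us are of this B\'ezout type, polynomial in the degree and simply exponential in the dimension. Our bounds are larger by one exponential in both respects.

\smallskip

The mechanism is arithmetic. The Darboux--Halphen system \cite{Ha,Oh} is a polynomial system solved by theta functions. It has periodic solutions with a component whose Fourier series contains only square frequencies. We couple two copies of it, with basic frequencies $1$ and $D$. Averaging then retains only the harmonics that satisfy Pell's equation $a^2-Db^2=1$. A coupling of degree $4\ell+2$ can cancel the first $\ell$ of them, and the next one has a frequency that is exponential in $\ell$. That a product of two theta series singles out the solutions of a Pell equation is known in number theory, see for instance \cite{AKLW}. We have not seen it used for periodic solutions.

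\smallskip

Section \ref{smain} contains the statements. Theorem \ref{tA} and its corollary are proved in section \ref{sA}, Theorem \ref{tB} in section \ref{sB}, and Theorem \ref{tC} in section \ref{sC}. Two appendices treat Pell's equation and the finiteness of the numbers that we estimate.

\section{Statements of the main results}\label{smain}

A periodic solution of a periodic system is called \emph{attracting} if all its Floquet multipliers have modulus less than $1$. A limit cycle of an autonomous system is \emph{attracting} if this holds for all its multipliers except the trivial one. Such solutions and cycles are hyperbolic and asymptotically stable. We write $\ii=\sqrt{-1}$.

\subsection{Periodic solutions of systems in standard form}

Let $\CP(d,n)$ be the space of maps $F:\R\times\R^d\to\R^d$ that are polynomials of degree at most $n$ in $x$, with coefficients that are trigonometric polynomials of degree at most $n$ in $t$. It has finite dimension, and we fix any norm on it. Let $N(d,n)$ be the upper limit, as $F\to0$ in $\CP(d,n)$, of the number of isolated $2\pi$-periodic solutions of $x'=F(t,x)$ with $|x(0)|<1$. It is finite by Proposition \ref{pfin}.

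\begin{mtheorem}\label{tA}
Let $n\ge64$. For every $\delta>0$ there is $F\in\CP(12,n)$ with $\|F\|<\delta$ such that $x'=F(t,x)$ has at least $2^{n^{3/2}/7}$ attracting $2\pi$-periodic solutions contained in the ball $|x|<\delta$. In particular
\[
N(12,n)\ge 2^{n^{3/2}/7}.
\]
\end{mtheorem}

The same bound follows for every $d\ge12$ by adding equations $x_i'=-\eta x_i$ with $\eta>0$ small.

\smallskip

Let $x(t,z,\e)$ be the solution of \eqref{std} with $x(0,z,\e)=z$. As in \cite{CLN}, the \emph{displacement function} $h$, the \emph{averaged functions} $g_i$ and the truncations $\CF^k$ are given by
\[
h(z,\e)=x(2\pi,z,\e)-z=\sum_{i\ge1}\e^ig_i(z),\qquad
\CF^k(z,\e)=\sum_{i=1}^k\e^ig_i(z).
\]
Averaging of order $k$ looks for the simple zeros of $\CF^k(\cdot,\e)$. It does reach the solutions of Theorem \ref{tA}, but only at a very high order.

\begin{corollary}\label{cA}
Let $n\ge64$ and $K=\lceil 2^{n^{3/2}/7}\rceil$. There is a convergent family \eqref{std}, with all $F_i\in\CP(12,n)$, which has $K$ attracting $2\pi$-periodic solutions for every small $\e\ne0$, all tending to $0$ with $\e$. If $k$ is large enough, then $\CF^k(\cdot,\e)$ has $K$ simple zeros for small $\e\neq0$. This is impossible if $k<K^{1/12}/n$.
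\end{corollary}

Theorem \ref{tA} and Corollary \ref{cA} are proved in section \ref{sA}.

\subsection{Limit cycles near the linear zero-Hopf system}

Let $Z(d,n)$ be the upper limit, as a polynomial vector field of degree at most $n$ in $\R^d$ tends to $L$, of the number of its limit cycles that lie in the ball $|x|<1$ and have period in $(\pi,3\pi)$. It is also finite by Proposition \ref{pfin}. The cycles of \cite{LZ,PZ,BLV,LTZ} are of this kind, after the usual rescaling.

\begin{mtheorem}\label{tB}
The following statements hold.
\begin{itemize}
\item[$(a)$] $Z(14,2n)\ge2^{n^{3/2}/7}$ for every $n\ge64$.
\item[$(b)$] There is an absolute constant $d_0$ with the following property. Let $d\ge d_0$ and $n\ge2$, and let $\mu$ be the largest power of $2$ not exceeding $n$. Then
\[
Z(d,n)\ge 2^{\mu^{(d-d_0)/2}},\quad\text{and in particular}\quad
Z(d,2)\ge 2^{2^{(d-d_0)/2}}.
\]
\end{itemize}
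In both cases the limit cycles can be taken attracting, of period $2\pi$, and arbitrarily close to the origin.
\end{mtheorem}

Theorem \ref{tB} is proved in section \ref{sB}. The proof gives a very large value of $d_0$, which we have not tried to reduce.

\subsection{The order of the first nonzero bifurcation function}

We recall the reduction of \cite[sections 2.1 and 6]{CLN}. Write $z=(\alpha,b)\in\R^m\times\R^{d-m}$, and suppose that $g_1$ vanishes on an open subset $\CZ$ of the subspace $b=0$. Let $\pi^\perp$ select $d-m$ components of a vector and let $\pi$ select the other $m$. Suppose that
\begin{equation}\label{nd}
\Delta_\alpha=\partial_b\,\pi^\perp g_1(\alpha,0)\quad\text{is invertible for all }(\alpha,0)\in\CZ.
\end{equation}
Then the equation $\pi^\perp h(\alpha,b,\e)/\e=0$ has a unique solution $b=\ov\beta(\alpha,\e)$ near $b=0$. The \emph{bifurcation functions} $f_i$ are defined by
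\[
\frac1\e\,\pi h\big(\alpha,\ov\beta(\alpha,\e),\e\big)=\sum_{i\ge1}\e^if_i(\alpha).
\]
The whole manifold $\CZ$ persists exactly when all of them vanish. The next result shows that this cannot be decided from polynomially many of them.

\begin{mtheorem}\label{tC}
For every $n\ge64$ there is an explicit system $x'=\sum_{i=1}^n\e^iF_i(t,x)$, where the $F_i\in\CP(13,n)$ have rational coefficients, such that $g_1$ vanishes on a $5$-dimensional manifold $\CZ$ satisfying \eqref{nd}, and
\[
f_1=\dots=f_{r-1}=0,\qquad f_r\not\equiv0,\qquad\text{for some } r\ge2^{n^{3/2}/7}.
\]
\end{mtheorem}

Theorem \ref{tC} is proved in section \ref{sC}.

\section{Proof of Theorem \ref{tA} and Corollary \ref{cA}}\label{sA}

The basic object is the following polynomial vector field on $\C^3$, with coordinates $\xi=(X,U,S)$:
\[
H(\xi)=\Big((1+U)X,\ \ 2(1+U)S-\tfrac12S^2+128X^8,\ \ S^2-256X^8\Big).
\]
It is a form of the Darboux--Halphen system.

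\begin{lemma}\label{ltheta}
There is a map $\Gamma=(\CX,\CU,\CS)$, holomorphic near $0\in\C$, such that $\zeta\Gamma'(\zeta)=H(\Gamma(\zeta))$ and
\[
\CX(\zeta)=\sum_{a\ge1,\ a\text{ odd}}\zeta^{a^2},\qquad
\CU(\zeta)=\CO(\zeta^8),\qquad \CS(\zeta)=\CO(\zeta^8).
\]
\end{lemma}

\begin{proof}
With $q=\zeta^4$, Jacobi's theta constants are $\theta_2=2\CX(\zeta)$, $\theta_3=\sum_{a\in\Z}q^{a^2}$ and $\theta_4=\sum_{a\in\Z}(-q)^{a^2}$. Put $\omega_i=q\frac{d}{dq}\log\theta_i$. Halphen's identities \cite{Ha,Oh} state that
\[
q\frac{d}{dq}(\omega_i+\omega_j)=4\omega_i\omega_j\qquad\text{for distinct }i,j\in\{2,3,4\}.
\]
Subtracting two of them, we see that $\omega_3-\omega_4=4q+\cdots$ solves $q\,dy/dq=4\omega_2y$. So does $\CX^4=q+\cdots$, and hence $\omega_3-\omega_4=4\CX^4$.

Define $\CU=4\omega_2-1$ and $\CS=4(\omega_3+\omega_4)$. Both are power series in $q^2$ without constant term. Since $\zeta\frac{d}{d\zeta}=4q\frac{d}{dq}$, we have $\zeta\CX'=(1+\CU)\CX$ and
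\begin{gather*}
\zeta\CS'=64\,\omega_3\omega_4=\CS^2-16(\omega_3-\omega_4)^2=\CS^2-256\CX^8,\\
\zeta(2\CU+\CS)'=64\,\omega_2(\omega_3+\omega_4)=4(1+\CU)\CS.
\end{gather*}
These three equations are equivalent to $\zeta\Gamma'=H(\Gamma)$.
\end{proof}

For small $\rho>0$, the curve $\gamma(t)=\Gamma(\rho e^{\ii t})$ is therefore a solution of least period $2\pi$ of
\begin{equation}\label{osc}
\xi'=\ii H(\xi).
\end{equation}
We regard \eqref{osc} as a real system in $\R^6$. An \emph{adjoint solution} along an orbit is a real linear form $\psi(t)$ whose value on each solution of the variational equation is constant in $t$. Let $W=(0,1,2)$. The next lemma rests on the classical $\mathfrak{sl}_2$ symmetry of Halphen's equations.

\begin{lemma}\label{lvar}
Let $\rho>0$ be small. All the multipliers of $\gamma$ equal $1$. If $\psi$ is a nonzero $2\pi$-periodic adjoint solution along $\gamma$, then there is $\kappa\in\C\setminus\{0\}$ such that $\psi(t)(cW)=\re(\kappa c)$ for all $t\in\R$ and $c\in\C$.
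\end{lemma}

\begin{proof}
Let $E=(X/4,1+U,S)$. Direct differentiation gives
\[
DH\cdot E-DE\cdot H=H,\qquad DH\cdot W=4E.
\]
Hence, with $H$ and $E$ evaluated at $\gamma(t)$, the functions
\[
v_1=H,\qquad v_2=E+\ii tH,\qquad v_3=W+4\ii tE-2t^2H
\]
solve the complex linear equation $v'=\ii DH(\gamma(t))v$. Their determinant at $t=0$ is $2\rho+\CO(\rho^9)$, so they form a basis over $\C$. In this basis the monodromy is triangular with unit diagonal.

Each $\psi(t)(cv_i(t))$ is constant. Comparing its values at $t$ and $t+2\pi$, first for $i=2$ and then for $i=3$, we find that $\psi(t)$ vanishes on $\C H$ and on $\C E$. So $\psi(t)(cW)=\psi(t)(cv_3(t))$ does not depend on $t$. It is a real linear function of $c$, and it is nonzero because $\psi\ne0$.
\end{proof}

Next we make $\gamma$ attracting by an arbitrarily small perturbation of low degree. Call a vector field \emph{admissible} if it has the form $(R^1X,R^2,R^3)$, where $R^1$ is a real affine function, and $R^2$, $R^3$ are complex affine functions, of $(|X|^2,\re U,\im U,\re S,\im S)$.

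\begin{lemma}\label{lstab}
Let $\rho>0$ be small. There are real numbers $\lambda_m\to1$ and admissible fields $R_m\to0$ such that $V_m=\lambda_m(\ii H+R_m)$ has an attracting limit cycle $\gamma_m$ of least period $2\pi$, with $\gamma_m(0)=\gamma(0)$.
\end{lemma}

\begin{proof}
Write $X=\rho\sqrt{1+y}\,e^{\ii\theta}$ and $p=(y,U,S)\in\R\times\C^2=\R^5$. Given $c\in\R^5$ and a real $5\times5$ matrix $C$, put $(w_1,w_2,w_3)=c+Cp\in\R\times\C^2$. Adding the admissible field $(w_1X/2,w_2,w_3)$ to \eqref{osc}, we obtain
\begin{align*}
\theta'&=1+\re U,\\
y'&=(1+y)(w_1-2\im U),\\
U'&=\ii\big(2(1+U)S-\tfrac12S^2+128\rho^8(1+y)^4e^{8\ii\theta}\big)+w_2,\\
S'&=\ii\big(S^2-256\rho^8(1+y)^4e^{8\ii\theta}\big)+w_3.
\end{align*}
These equations are analytic in $\rho$, also at $\rho=0$. Let $\Pi(p;c,C,\rho)$ be the return map from $\theta=0$ to $\theta=2\pi$. The point $\gamma(0)$ has $\theta=0$, and its coordinate $p_\rho$ is analytic in $\rho$, with $p_0=0$. Define
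\[
\Phi_\rho(c,C)=\big(\Pi(p_\rho;c,C,\rho)-p_\rho,\ D_p\Pi(p_\rho;c,C,\rho)\big).
\]

We check that $D\Phi_0(0,0)$ is invertible. Let $J$ be the nilpotent map $(y,U,S)\mapsto(-2\im U,2\ii S,0)$. For $\rho=0$ and $c=0$, the function $p=0$ is a solution, with linearization $dp/d\theta=(J+C)p$. So $\Phi_0(0,C)=(0,e^{2\pi(J+C)})$. It follows that $D\Phi_0(0,0)$ is block triangular, with diagonal blocks
\[
c\mapsto\int_0^{2\pi}e^{sJ}c\,ds,\qquad
C\mapsto e^{2\pi J}\int_0^{2\pi}e^{-sJ}Ce^{sJ}\,ds.
\]
Both are invertible, because $J$ and $C\mapsto CJ-JC$ are nilpotent.

So, for each small $\rho>0$, the map $\Phi_\rho$ is a local diffeomorphism at $(0,0)$. Moreover $\Phi_\rho(0,0)=(0,M)$, where all the eigenvalues of $M$ equal $1$ by Lemma \ref{lvar}. For large $m$, let $R_m$ be the field given by $(c,C)=\Phi_\rho^{-1}\big(0,(1-1/m)M\big)$. Then $R_m\to0$, and the orbit of $\ii H+R_m$ through $\gamma(0)$ is an attracting limit cycle of least period $T_m\to2\pi$. Take $\lambda_m=T_m/(2\pi)$.
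\end{proof}

Let $\Theta_m$ be the asymptotic phase of $\gamma_m$, see \cite{Gu}. It is a smooth map from a neighborhood of the cycle to $\R/2\pi\Z$, with $\Theta_m(\gamma_m(t))=t$ and $d\Theta_m(V_m)=1$. Its level sets are the images under the flow of the stable manifold of $\gamma_m(0)$ for the time $2\pi$ map. Put
\[
\tau_m=|d\Theta_m(\gamma(0))|>0,\qquad \psi_m(t)=d\Theta_m(\gamma_m(t))/\tau_m.
\]
Then $\psi_m$ is a $2\pi$-periodic adjoint solution along $\gamma_m$, with $|\psi_m(0)|=1$. We pass to a subsequence along which $\psi_m(0)$ converges. By continuous dependence, $\gamma_m\to\gamma$ and $\psi_m\to\psi$ in $C^1$, where $\psi$ is as in Lemma \ref{lvar}. With the number $\kappa$ of that lemma we put $W_*=(\ii/\kappa)W$, so that
\begin{equation}\label{Wstar}
\psi(t)(cW_*)=-\im c\qquad(t\in\R,\ c\in\C).
\end{equation}

The next lemma is Malkin's criterion \cite{Ma} in the form that we need. Its point is that the bifurcation function can be computed on $\gamma$ itself.

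\begin{lemma}\label{llock}
Let $\nu\ge1$ be an integer. Let $G,G_m:\R\times\C^3\to\C$ be smooth and $2\pi$-periodic in $t$, with $G_m\to G$ and $D_\xi G_m\to D_\xi G$ uniformly on compact sets. Suppose that
\[
\CM(\varphi)=\im\int_0^{2\pi}G\big(t,\gamma(\nu t+\varphi)\big)\,dt
\]
has distinct zeros $\varphi_1,\dots,\varphi_K\in\R/2\pi\Z$ with $\CM'(\varphi_i)>0$. Then there are positive numbers $\eta_m\to0$ such that, for large $m$, the system
\begin{equation}\label{forced}
\xi'=\nu V_m(\xi)+\eta\,G_m(t,\xi)W_*
\end{equation}
with $\eta=\eta_m$ has $K$ distinct attracting $2\pi$-periodic solutions. As $m\to\infty$ they converge uniformly to the functions $\gamma(\nu t+\varphi_i)$.
\end{lemma}

\begin{proof}
By \eqref{Wstar}, the functions
\[
\CM_m(\varphi)=-\int_0^{2\pi}\psi_m(\nu t+\varphi)\Big(G_m\big(t,\gamma_m(\nu t+\varphi)\big)W_*\Big)dt
\]
converge to $\CM$ in $C^1$. So for large $m$ they have zeros $\varphi_{i,m}\to\varphi_i$ with positive derivative. Fix such an $m$.

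Near $\gamma_m(\varphi_{i,m})$ take coordinates $(\varphi,r)$, where $\varphi=\Theta_m$ and $r\in\R^5$ vanishes on the cycle. Along the solutions of \eqref{forced} we have $\Theta_m'=\nu+\eta\,d\Theta_m(G_mW_*)$. Hence the time $2\pi$ map has the form
\[
(\varphi,r)\mapsto\big(\varphi+\eta P(\varphi,r,\eta),\ Q(\varphi,r,\eta)\big),
\]
with $P(\varphi,0,0)=-\tau_m\CM_m(\varphi)$ and $Q(\varphi,0,0)=0$. The eigenvalues of $\partial_rQ(\varphi,0,0)$ have modulus less than $1$.

By the Implicit Function Theorem, the equation $Q=r$ has a solution $r(\varphi,\eta)=\CO(\eta)$. By the same theorem, the equation $P(\varphi,r(\varphi,\eta),\eta)=0$ has a solution $\varphi=\varphi_{i,m}+\CO(\eta)$. At this fixed point the Jacobian matrix is
\[
\begin{pmatrix}
1-\eta\tau_m\CM_m'(\varphi_{i,m})+\CO(\eta^2)&\CO(\eta)\\
\CO(\eta)&\partial_rQ(\varphi_{i,m},0,0)+\CO(\eta)
\end{pmatrix}.
\]
Five of its eigenvalues stay inside the unit circle for small $\eta$. The sixth is $1-\eta\tau_m\CM_m'(\varphi_{i,m})+\CO(\eta^2)$, since both off-diagonal blocks are $\CO(\eta)$. So the periodic solution is attracting for small $\eta>0$. It remains to choose $\eta_m<1/m$ so small that this holds for every $i$, with the $i$-th solution within $1/m$ of $\gamma_m(\nu t+\varphi_{i,m})$.
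\end{proof}

We now define the coupling. Fix integers $j\ge1$ and $\ell\ge0$, and put $D=2\cdot4^j$. By Lemma \ref{lpell} of Appendix A, the solutions of
\begin{equation}\label{pell}
a^2-Db^2=1
\end{equation}
in odd positive integers form an increasing sequence $(a_i,b_i)$, $i\ge0$, with
\begin{equation}\label{size}
a_i>\tfrac12\big(1+\sqrt2\big)^{2^j(2i+1)}.
\end{equation}
For a polynomial $f(X,U,S)$ let $\CL f=df(H)$. Define
\[
\Lambda(y)=\prod_{i=0}^{\ell-1}(y-a_i^2),\qquad A=\Lambda(\CL)X.
\]
The polynomial $A$ has rational coefficients, and it is divisible by $X$ because $\CL X$ is. Give $X$ weight $1$, and give $U$ and $S$ weight $4$. Then $\CL$ raises the weighted degree by at most $4$. So $A$ has weighted degree, and hence degree, at most $4\ell+1$.

By Lemma \ref{ltheta}, $\CL$ acts along $\Gamma$ as $\zeta\frac d{d\zeta}$. Therefore
\[
A(\Gamma(\zeta))=\sum_{a\ge1,\ a\text{ odd}}\Lambda(a^2)\zeta^{a^2}.
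\]
Integrating term by term we obtain, for small $\zeta_1,\zeta_2\in\C$, the key identity
\begin{equation}\label{key}
\frac1{2\pi}\int_0^{2\pi}e^{-\ii t}A\big(\Gamma(\zeta_1e^{\ii t})\big)\,\ov{\CX(\zeta_2e^{\ii Dt})}\,dt
=\sum_{i\ge\ell}\Lambda(a_i^2)\,\zeta_1^{a_i^2}\,\ov\zeta_2^{\,b_i^2}.
\end{equation}
Indeed, the term indexed by $(a,b)$ has frequency $a^2-Db^2-1$, so it survives only if \eqref{pell} holds, and $\Lambda$ cancels the first $\ell$ solutions. Note that $\Lambda(a_\ell^2)>0$.

\begin{proposition}\label{pcore}
For every $\delta>0$ there is a system $x'=F(t,x)$ in $\R^{12}$ with the following properties.
\begin{itemize}
\item[$(i)$] It has $a_\ell^2$ attracting $2\pi$-periodic solutions contained in $|x|<\delta$.
\item[$(ii)$] $F$ has degree at most $\max\{8,4\ell+2\}$ in $x$, and at most $\max\{8D,4\ell\}$ in $t$.
\item[$(iii)$] $F(t,x)=f(x,\cos t,\sin t,\cos Dt,\sin Dt)$, where $f$ is a polynomial map of degree at most $\max\{16,8\ell+3\}$ whose coefficients have modulus less than $\delta$.
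\end{itemize}
\end{proposition}

\begin{proof}
We shall choose $\e>0$ small, then $\rho\in(0,\e^2]$ small, and then $m$ large. Write $\xi_l=(X_l,U_l,S_l)$ for $l=1,2$, and consider in $\C^6=\R^{12}$ the system
\begin{equation}\label{coupled}
\begin{aligned}
\xi_1'&=V_m(\xi_1)+\eta_m\,e^{-\ii t}A(\xi_1)\ov X_2\,W_*,\\
\xi_2'&=D\,V_m(\xi_2)+\widetilde\eta_m\,e^{-\ii Dt}X_2\,W_*.
\end{aligned}
\end{equation}

\begin{claim}\label{c1}
If $\rho$ is small, there are positive $\eta_m,\widetilde\eta_m\to0$ such that \eqref{coupled} has $K=a_\ell^2$ attracting $2\pi$-periodic solutions for large $m$. They converge uniformly to functions of the form $(\gamma(t+\varphi_i),\gamma(Dt))$.
\end{claim}

The second equation does not involve $\xi_1$. Apply Lemma \ref{llock} to it, with $\nu=D$ and $G_m=G=e^{-\ii Dt}X$. Here $\CM(\varphi)=2\pi\rho\sin\varphi$. We obtain the numbers $\widetilde\eta_m$ and attracting periodic solutions $\xi_{2,m}(t)\to\gamma(Dt)$.

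Substitute $\xi_{2,m}$ in the first equation and apply Lemma \ref{llock} again, with $\nu=1$ and
\[
G_m(t,\xi)=e^{-\ii t}A(\xi)\ov{X_{2,m}(t)},\qquad
G(t,\xi)=e^{-\ii t}A(\xi)\ov{\CX(\rho e^{\ii Dt})}.
\]
By \eqref{key} with $\zeta_1=\rho e^{\ii\varphi}$ and $\zeta_2=\rho$,
\[
\CM(\varphi)=2\pi\sum_{i\ge\ell}\Lambda(a_i^2)\,\rho^{a_i^2+b_i^2}\sin(a_i^2\varphi).
\]
After division by its first coefficient, which is positive, this series converges in $C^1$ to $\sin(K\varphi)$ as $\rho\to0$. So for small $\rho$ it has $K$ zeros with positive derivative, and the lemma gives $K$ attracting solutions of the first equation. The variational equation of \eqref{coupled} is block triangular. Hence each of them, together with $\xi_{2,m}$, is an attracting solution of \eqref{coupled}. Claim \ref{c1} is proved.

\smallskip

Put $\nu_1=1$ and $\nu_2=D$, and introduce $x=(Y_1,u_1,s_1,Y_2,u_2,s_2)$ by
\begin{equation}\label{change}
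X_l=\e\,e^{\ii\nu_lt}Y_l,\qquad U_l=\e u_l,\qquad S_l=\e^2s_l.
\end{equation}
This change of variables is linear and $2\pi$-periodic, so it preserves periodic solutions and their multipliers.

\begin{claim}\label{c2}
In the variables $x$, system \eqref{coupled} has the degrees stated in $(ii)$ and $(iii)$. For $\rho\le\e^2$ and $m$ large, its coefficients and the solutions of Claim \ref{c1} are $\CO(\e)$, with constants depending only on $D$.
\end{claim}

The uncoupled equations $\xi_l'=\ii\nu_lH(\xi_l)$ become
\begin{equation}\label{scaled}
\begin{aligned}
Y_l'&=\ii\e\nu_l\,u_lY_l,\\
u_l'&=\ii\e\nu_l\big(2s_l+2\e u_ls_l-\tfrac12\e^2s_l^2+128\e^6e^{8\ii\nu_lt}Y_l^8\big),\\
s_l'&=\ii\e\nu_l\big(\e s_l^2-256\e^5e^{8\ii\nu_lt}Y_l^8\big).
\end{aligned}
\end{equation}
The factor $\lambda_m$ multiplies these terms and adds $\ii\nu_l(\lambda_m-1)Y_l$ to the first line. An admissible field becomes a field of degree at most $3$ that does not depend on $t$. Also $e^{-\ii Dt}X_2=\e Y_2$. Finally, $e^{-\ii t}A(\xi_1)\ov X_2$ becomes a sum of monomials of degree at most $4\ell+2$ in $x$, multiplied by $e^{\ii pt}e^{-\ii Dt}$ with $0\le p\le4\ell$. This gives the degrees.

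For fixed $\e$ and $\rho$, the coefficients converge as $m\to\infty$ to those of \eqref{scaled}, which are $\CO(\e)$. On $\gamma$ we have $X=\CO(\rho)$ and $U,S=\CO(\rho^8)$, so the limits in Claim \ref{c1} satisfy $x=\CO(\e)$ when $\rho\le\e^2$. This proves Claim \ref{c2}. The proposition follows by taking $\e$ small enough.
\end{proof}

\begin{example}
For $j=1$ we have $D=8$ and $(a_i,b_i)=(3,1)$, $(99,35)$, $(3363,1189),\dots$ The choice $\ell=15$ gives systems in $\CP(12,64)$ with more than $10^{46}$ attracting periodic solutions. First order averaging gives at most $64^{12}<10^{22}$ periodic solutions in this class.
\end{example}

\begin{proof}[Proof of Theorem \ref{tA}]
Let $j$ be the largest integer with $8D=16\cdot4^j\le n$, and let $\ell=\lfloor(n-2)/4\rfloor$. Then $j\ge1$, and the systems of Proposition \ref{pcore} belong to $\CP(12,n)$. Moreover $2^j>\sqrt n/8$ and $2\ell+1\ge(n-3)/2$. From \eqref{size}, $\log_2(1+\sqrt2)>1.27$ and $n\ge64$ we get
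\begin{equation}\label{count}
\log_2a_\ell^2\ \ge\ \frac{1.27}{8}\sqrt n\,(n-3)-2\ \ge\ 0.15\,n^{3/2}-2\ \ge\ \frac{n^{3/2}}7 .
\end{equation}
The theorem now follows from Proposition \ref{pcore}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cA}]
Consider the set of tuples $(F,z_1,\dots,z_K)$ such that $F\in\CP(12,n)$ and the $z_i$ are distinct initial conditions of attracting $2\pi$-periodic solutions of $x'=F(t,x)$. Near the origin this set is semianalytic. By Theorem \ref{tA} the origin lies in its closure. The Curve Selection Lemma gives an analytic arc $(F_\e,z_1(\e),\dots,z_K(\e))$ that starts at the origin and lies in the set for small $\e>0$. After replacing $\e$ by $\e^2$, it does so for all small $\e\ne0$. This is the required family.

By analyticity there is an integer $l\ge1$ such that, for small $\e\ne0$, the matrices $B_i=D_zh(z_i(\e),\e)$ satisfy $\|B_i^{-1}\|\le|\e|^{-l}$, and the points $z_i(\e)$ are at distance at least $|\e|^l$ from each other. Let $k\ge2l+1$, and note that $\CF^k-h=\CO(\e^{k+1})$ in $C^1$. On the closed ball of radius $|\e|^{l+1}$ around $z_i(\e)$, the map $z\mapsto z-B_i^{-1}\CF^k(z,\e)$ has derivative $\CO(\e)$, and it moves the center by $\CO(\e^{l+2})$. So it is a contraction of the ball, and its fixed point is a simple zero of $\CF^k(\cdot,\e)$. The $K$ balls are disjoint.

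Finally, by induction on $i$, the coefficient of $\e^i$ in $x(t,z,\e)$ is a polynomial in $z$ of degree at most $i(n-1)+1$. So $\CF^k(\cdot,\e)$ has degree at most $kn$. By B\'ezout's theorem it has at most $(kn)^{12}$ simple zeros.
\end{proof}

\section{Proof of Theorem \ref{tB}}\label{sB}

We replace the explicit time by a \emph{clock}, that is, an autonomous subsystem with an attracting limit cycle of least period $2\pi$ that does not depend on the other variables. Along this cycle the other variables satisfy a $2\pi$-periodic system. The variational equation is block triangular, so distinct attracting $2\pi$-periodic solutions of that system give distinct attracting limit cycles of the whole. Throughout, $\delta>0$ is arbitrarily small.

\begin{proof}[Proof of statement $(a)$]
Take the clock $\chi'=\ii\chi+\delta\chi(\delta^2-|\chi|^2)$ in $\C$, with the cycle $\chi=\delta e^{\ii t}$. In a system given by Theorem \ref{tA}, replace $e^{\ii pt}$ and $e^{-\ii pt}$, for $0\le p\le n$, by $(\chi/\delta)^p$ and $(\ov\chi/\delta)^p$. We obtain a vector field of degree at most $2n$ in $\R^{14}$. If $F$ is small enough in terms of $\delta$, it is $\CO(\delta)$-close to $L$.
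\end{proof}

\begin{proof}[Proof of statement $(b)$]
Let $k\ge5$, and let $j$ be the largest integer with $D=2\cdot4^j\le\mu^k$. Then $j\ge2$ and $2^{j+1}=\sqrt{2D}\ge\mu^{k/2}$. We use Proposition \ref{pcore} with $\ell=0$. Since $\big((1+\sqrt2)/2\big)^8>4$, inequality \eqref{size} gives
\begin{equation}\label{countB}
a_0^2>\tfrac14\big(1+\sqrt2\big)^{2^{j+1}}\ge2^{2^{j+1}}\ge2^{\mu^{k/2}}.
\end{equation}
We must produce the frequency $D$, and lower the degree of the system, using few variables.

\begin{claim}\label{c3}
There is a clock of degree at most $n$ in $\R^{k+4}$, $\CO(\delta)$-close to $L$ and with a cycle of size $\CO(\delta)$, and there is a linear map $c:\R^{k+4}\to\R^4$ whose value along the cycle is $(\cos t,\sin t,\cos Dt,\sin Dt)$.
\end{claim}

Start with the quadratic system in $\C\times\R$
\[
\chi'=\ii\chi+\delta w\chi,\qquad w'=\delta(\delta^2-|\chi|^2-w).
\]
Its cycle $\chi=\delta e^{\ii t}$, $w=0$ is attracting, because the linearization in $(|\chi|,w)$ has trace $-\delta$ and determinant $2\delta^4$.

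Write $D=\mu_1\cdots\mu_k$, where each $\mu_l$ is a power of $2$ with $1\le\mu_l\le\mu$, and put $\mu_{k+1}=1$. Let $T_p$ be the Chebyshev polynomial, $T_p(\cos\theta)=\cos p\theta$. With $y_0=\re\chi$, $r_0=\delta$ and $\phi_0=0$, add the real equations
\[
y_l'=-\delta y_l+\sigma_l\,T_{\mu_l}(y_{l-1}/r_{l-1}),\qquad l=1,\dots,k+1,
\]
where $r_l>0$ and $\phi_l$ are defined by
\[
r_le^{\ii\phi_l}=\frac{\sigma_l\,e^{\ii\mu_l\phi_{l-1}}}{\delta+\ii\mu_1\cdots\mu_l}.
\]
By induction, $y_l=r_l\cos(\mu_1\cdots\mu_l\,t+\phi_l)$ is a solution. Each new equation contributes the multiplier $e^{-2\pi\delta}$. Choose the numbers $\sigma_l>0$ successively, so small that $r_l$ and the coefficients of the $l$-th equation have modulus at most $\delta$. The functions $y_k$ and $y_{k+1}$ have frequency $D$. They are linearly independent because $\delta+\ii D$ is not real, so they span $\cos Dt$ and $\sin Dt$. Claim \ref{c3} is proved.

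\smallskip

Along the cycle of the clock we have $c'=\Omega c$ for a constant matrix $\Omega$. Put $v=(x,c)\in\R^{16}$. The system of Proposition \ref{pcore} reads $x'=f(v)$, with $\deg f\le16$. We make it quadratic by the classical device of taking monomials as new variables (see \cite{Ke}), and we add damping terms to keep the stability.

Let $\sigma>0$. For each multi-index $\alpha\in\Z_{\ge0}^{16}$ with $2\le|\alpha|\le16$, introduce a real variable $p_\alpha$ and choose an index $l(\alpha)$ with $\alpha_{l(\alpha)}>0$. The number $d_1$ of these variables is an absolute constant. For $|\alpha|=1$ put $p_\alpha=v^\alpha$. Let $\widehat f$ be the affine map obtained from $f$ by replacing each nonconstant monomial $v^\alpha$ by $\sigma^{1-|\alpha|}p_\alpha$, and put $g=(\widehat f,\Omega c)\in\R^{16}$. Denote by $\mathbf e_l$ the unit multi-indices. We append to the clock the quadratic equations
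\begin{equation}\label{quad}
\begin{aligned}
x'&=\widehat f,\\
p_\alpha'&=\sigma\sum_{l:\,\alpha_l>0}\alpha_l\,p_{\alpha-\mathbf e_l}\,g_l
-\delta\big(p_\alpha-\sigma\,p_{\alpha-\mathbf e_{l(\alpha)}}v_{l(\alpha)}\big).
\end{aligned}
\end{equation}

\begin{claim}\label{c4}
Fix the clock and $\sigma$. If $f$ and $x(0)$ are small enough, each attracting $2\pi$-periodic solution $x(t)$ of $x'=f(x,c(t))$ lifts to an attracting $2\pi$-periodic solution of \eqref{quad} along the cycle of the clock.
\end{claim}

Put $q_\alpha=p_\alpha-\sigma^{|\alpha|-1}(x,c(t))^\alpha$. By the product rule the set $q=0$ is invariant, and on it \eqref{quad} reduces to $x'=f(x,c(t))$. So $x(t)$ lifts. The multipliers of the lift are those of $x(t)$ together with the eigenvalues of $\partial q(2\pi)/\partial q(0)$ at $q(0)=0$. This matrix depends continuously on $f$ and $x(0)$. For $f=0$ the variable $x$ is constant, and the equations for the $p_\alpha$, ordered by $|\alpha|$, form a triangular affine system with diagonal entries $-\delta$. In that case all the eigenvalues equal $e^{-2\pi\delta}$. Claim \ref{c4} follows by continuity.

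\smallskip

We make the choices in the following order. First fix the clock. Then take $\sigma$ so small that, for $f=0$, all the coefficients of \eqref{quad} are $\CO(\delta)$ when $c$ is expressed in the variables of the clock. We also require $\sigma\le\delta$, so that the lifts of small solutions are $\CO(\delta)$. Finally take $f$ and its $a_0^2$ solutions from Proposition \ref{pcore}, so small that Claim \ref{c4} applies and the remaining coefficients are $\CO(\delta)$.

The result is a vector field of degree at most $n$ in dimension $k+16+d_1$. It is $\CO(\delta)$-close to $L$ and has $a_0^2$ attracting limit cycles of period $2\pi$ and size $\CO(\delta)$. Put $d_0=d_1+21$. Given $d\ge d_0$, take $k=d-d_0+5$ and use \eqref{countB}.
\end{proof}

\section{Proof of Theorem \ref{tC}}\label{sC}

Choose $j$ and $\ell$ as in the proof of Theorem \ref{tA}. The system consists of the equations \eqref{scaled} for $l=1,2$, together with the real equation
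\begin{equation}\label{veq}
v'=\e\re\Big(e^{-\ii(D+1)t}A\big(\e e^{\ii t}Y_1,\e u_1,\e^2s_1\big)\ov Y_2\Big).
\end{equation}
In the variables \eqref{change}, the right-hand side of \eqref{veq} is $\re(e^{-\ii t}A(\xi_1)\ov X_2)$. It is $\CO(\e^2)$ because $X$ divides $A$. Its degree in $\e$ is at most $4\ell+2\le n$, by the bound on the weighted degree of $A$. By the computation in Claim \ref{c2}, the system has the form $\sum_{i=1}^n\e^iF_i$ with $F_i\in\CP(13,n)$. Its coefficients are rational.

The $Y_l$-component of $g_1$ is $2\pi\ii\nu_lu_lY_l$, its $u_l$-component is $4\pi\ii\nu_ls_l$, and its other components are zero. Take
\[
\alpha=(Y_1,Y_2,v),\qquad b=(u_1,s_1,u_2,s_2),\qquad \CZ=\{b=0,\ Y_1Y_2\ne0\}.
\]
Let $\pi^\perp$ select the $Y_l$- and $u_l$-components. Then $g_1$ vanishes on $\CZ$, and $\Delta_\alpha$ is the complex diagonal matrix with entries $2\pi\ii\nu_lY_l$ and $4\pi\ii\nu_l$. So \eqref{nd} holds.

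The reduction can be carried out exactly. Let
\[
\zeta_l=\CX^{-1}(\e Y_l)=\e Y_l+\CO(\e^9).
\]
Through \eqref{change}, the functions $\xi_l(t)=\Gamma(\zeta_le^{\ii\nu_lt})$ give a $2\pi$-periodic solution of \eqref{scaled}. Its initial values are $Y_l$ and
\[
u_l=\CU(\zeta_l)/\e=\CO(\e^7),\qquad s_l=\CS(\zeta_l)/\e^2=\CO(\e^6).
\]
By uniqueness, these are the components of $\ov\beta(\alpha,\e)$. Hence the $s_l$-components of $h(\alpha,\ov\beta,\e)$ vanish identically. By \eqref{key}, its $v$-component is
\[
2\pi\sum_{i\ge\ell}\Lambda(a_i^2)\re\big(\zeta_1^{a_i^2}\,\ov\zeta_2^{\,b_i^2}\big).
\]
Put $r=a_\ell^2+b_\ell^2-1$. Dividing by $\e$, we obtain $f_1=\dots=f_{r-1}=0$ and
\[
f_r(\alpha)=\Big(0,\ 0,\ 2\pi\Lambda(a_\ell^2)\re\big(Y_1^{a_\ell^2}\,\ov Y_2^{\,b_\ell^2}\big)\Big)\not\equiv0.
\]
Finally $r\ge a_\ell^2\ge2^{n^{3/2}/7}$ by \eqref{count}. \qed

\section*{Appendix A: The odd solutions of Pell's equation}

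\begin{lemma}\label{lpell}
Let $D=2\cdot4^j$ with $j\ge1$. The solutions of \eqref{pell} in odd positive integers are given by
\[
a_i+b_i\sqrt D=\big(1+\sqrt2\big)^{2^j(2i+1)},\qquad i\ge0.
\]
They satisfy \eqref{size}.
\end{lemma}

\begin{proof}
It is classical that the solutions of $P^2-2Q^2=1$ in positive integers are given by $P_m+Q_m\sqrt2=(3+2\sqrt2)^m=(1+\sqrt2)^{2m}$, $m\ge1$. Every $P_m$ is odd, and $Q_{2m}=2P_mQ_m$. For odd $m$ the binomial formula gives $Q_m\equiv2m3^{m-1}\equiv2\pmod4$. So the exponent of $2$ in $Q_m$ exceeds its exponent in $m$ by one. Consequently $Q_m=2^jb$ with $b$ odd if and only if $m=2^{j-1}(2i+1)$. Inequality \eqref{size} follows from $a_i>b_i\sqrt D$.
\end{proof}

\section*{Appendix B: Finiteness of $N(d,n)$ and $Z(d,n)$}

We use the following theorem of Gabrielov \cite{Ga}, see also \cite{BM}. If $\Sigma\subset\R^p\times\R^q$ is a bounded semianalytic set, then the number of connected components of the fiber $\{y:(\lambda,y)\in\Sigma\}$ is bounded independently of $\lambda\in\R^p$. The consequence below is standard.

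\begin{proposition}\label{pfin}
The numbers $N(d,n)$ and $Z(d,n)$ are finite.
\end{proposition}

\begin{proof}
For $F$ in a small closed ball of $\CP(d,n)$ and $|z|\le2$, the time $2\pi$ map $P_F(z)$ is defined and analytic in $(F,z)$. Apply Gabrielov's theorem to the set of $(F,z)$ with $|z|<1$ and $P_F(z)=z$. Each isolated periodic solution gives a connected component of a fiber.

For a vector field $V$ in a small closed ball around $L$, with flow $\phi_V$, consider the set of $(V,z,T)$ with $|z|<1$, $\pi<T<3\pi$ and $\phi_V(T,z)=z$. It is bounded and semianalytic. Let $C$ be a limit cycle of $V$ in the unit ball, with period $T\in(\pi,3\pi)$. Then $C\times\{T\}$ is compact and connected, and it is open in the fiber over $V$ because $C$ is isolated. So it is a connected component of that fiber.
\end{proof}

This argument is not effective. We know no explicit upper bound for either number, and we do not know the least dimension in which their growth in $n$ ceases to be polynomial.

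\end{document}
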